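\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\rme}{{\mathrm{e}}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dis}{\mathrm{dis}}

\begin{document}

\title{Driven particle in a random landscape at finite temperature and velocity:\\
exact disorder correlators and a line of creep fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the renormalized force correlator $\Delta(w)$ of a particle pulled by a weak spring through a
short-range random-force landscape, at non-zero temperature $T$ and driving velocity $v$. For this driven problem
it was known exactly only at $T=0$, $v=0^+$. For any $T>0$, and any force density with finite exponential moments,
we show that the limit of small spring constant $m^2$, with $v\sim m^{2/\mu-2}$ up to logarithms, leads to a line
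of universal fixed points labeled by $0<\mu<1$. The position becomes the logarithm of an inverse stable process of
index $\mu$, which determines all multi-point distributions. We obtain the force distribution, the waiting times
and $\Delta(w)$ explicitly. The cusp is replaced by a singularity $|w|^{1+\mu}\ln|w|$. The correlator of two
thermal copies is analytic, and yields the exact thermal boundary layer at depinning. For $\mu\to0$ the line ends
on the zero-temperature Gumbel fixed point, even for landscapes of the Weibull class. At $T=0$ we obtain
$\Delta(w)$ for all velocities below the sliding velocity, in the Gumbel class and in the Weibull class with
$\alpha\ge2$. It has a subcusp $|w|^3$. All results are derived from the Langevin equation.
\end{abstract}
\maketitle

\section{Introduction}

Domain walls, contact lines and the opening fork of a DNA molecule advance by stick-slip motion when they are pulled
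through quenched disorder \cite{Fisher,WieseReview}. The functional renormalization group (FRG) describes this
motion through the renormalized force correlator $\Delta(w)$. This function is measurable: one drives the system
with a spring of stiffness $m^2$ and records the covariance of the spring force \cite{LW07}. Such measurements now
exist for magnets \cite{magnets} and for DNA unzipping \cite{DNA}.

The solvable reference model is a single particle in a landscape of independent random forces. Le Doussal and Wiese
\cite{LW09} solved it at zero temperature for quasi-static driving. For $m\to0$ they found
$\Delta(w)=m^4\rho_m^2\tilde\Delta(w/\rho_m)$, with a correlation length $\rho_m\sim m^{-\zeta}$ and a function
$\tilde\Delta$ fixed by the extreme-value class of the forces. In the Gumbel class,
\begin{equation}\label{gumbel}
\tilde\Delta(0)=\frac{\pi^2}{6},\qquad -\tilde\Delta'(w)=\frac{w}{\rme^w-1}\quad(w>0).
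\end{equation}

Experiments have $T>0$ and $v>0$, and much less is known there. At $T=0$, $v>0$, Ref.~\cite{LW09} computed
$\Delta(w)$ for the long-range correlated forces of the ABBM model \cite{ABBM}. It found a term $|w|^3$, and asked
whether this subcusp is special to long-range disorder. For short-range disorder, ter Burg and Wiese \cite{BW21}
described the rounding at small $v$ by convoluting the quasi-static correlator with the response function. This
approximation also produces a subcusp. The same authors studied $T>0$, $v>0$ by simulations \cite{BW22}. Exact
results are available for the undriven particle, both at equilibrium \cite{LD10} and during relaxation \cite{LM}.
For interfaces, the one-loop FRG predicts that thermal creep resembles depinning at large scales \cite{CGL}.

A separate literature treats the particle at $T>0$ under a \emph{constant} force. There is a phase with
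$u\sim t^\mu$, $\mu<1$ \cite{KKS,DP}, which is equivalent to a directed trap model \cite{FV,BCGL}. Its scaling limit
is an inverse stable process \cite{ESZ}, built from Poisson-distributed traps with exponential escape times
\cite{ESTZ,PS,DG}. These results do not give $\Delta(w)$, because the spring makes the force depend on time and
on position, and each trap responds to that change.

The aim of this paper is to solve the spring-driven problem for $m\to0$. In section \ref{s:method} we define the
observables and express $\tilde\Delta'(w)$ through passage times.

In section \ref{s:T} we treat $T>0$. We write an exact martingale as the partition function of a gas of hard rods,
and use it to show that the spring acts as a change of clock. This gives the whole limiting process,
Eq.~(\ref{main}). Its correlator is
\begin{equation}\label{result}
\tilde\Delta(0)=\frac{\pi^2}{6}(1-\mu^2),\qquad
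-\tilde\Delta'(w)=\frac{\sin\pi\mu}{\pi\mu}\int_0^\infty\rmd r\,
\frac{\ln\left[r\,\rme^{-w}+(1-\rme^{-w/\mu})^\mu\right]}{1+2r\cos\pi\mu+r^2},
\end{equation}
where $\mu=\lim\,\ln m^2/\ln(m^2v)$. Eq.~(\ref{gumbel}) is the end point $\mu\to0$ of this family. We also compute
the correlator of two copies with independent thermal noise. Section \ref{s:wait} gives the waiting times.

In section \ref{s:v} we solve the model at $T=0$ and finite velocity, and settle the question of the subcusp. The
estimates needed at $T>0$ are proven in two appendices.

\section{Summary of the method}\label{s:method}

\subsection{General framework}

With the friction coefficient set to one, the equation of motion is
\begin{equation}\label{eom}
\partial_tu=F(u)+m^2[w(t)-u]+\eta(t),\qquad\langle\eta(t)\eta(t')\rangle=2T\delta(t-t').
\end{equation}
The force is $F(u)=F_j$ in the cell $j\le u<j+1$. The $F_j$ are independent, with a common density. Brackets denote
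the thermal average, and $\E$ the average over all randomness. We take $u(0)=0$ and $w(t)=f/m^2+vt$. The force $f$
and a length $\rho\gg1$ will be specified in each regime. In the variables
\begin{equation}\label{scaled}
y=vt/\rho,\qquad U=u/\rho,\qquad X=y-U,
\end{equation}
the spring force is $f+m^2\rho X$.

Consider copies $a=1,2,\dots$ of the particle, in the same landscape and with independent noises. We define
\begin{equation}\label{def}
\tilde\Delta_{aa'}(w)=\lim_{y\to\infty}\,\lim_{m\to0}\,\mathrm{Cov}\left[X_a(y),X_{a'}(y+w)\right].
\end{equation}
The order of limits means that one discards a transient of many correlation lengths. The covariance of the spring
force is $m^4\rho^2\tilde\Delta_{aa'}(w/\rho)$. The function $\tilde\Delta:=\tilde\Delta_{11}$ is measured along a
single trajectory. The function $\tilde\Delta_\dis:=\tilde\Delta_{12}$ is the disorder covariance of the thermally
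averaged force. Both are even, and they coincide at $T=0$.

\subsection{The correlator from passage times}

In all limits below the $U_a(y)$ are non-decreasing and exchangeable. Their graphs are statistically invariant under
$(y,U)\to(y+x,U+x)$. Let $Y_a(x)$ be the time at which copy $a$ passes the level $x$. Counting the pairs of levels
$x<x+S$ that lie between $U_a(0)$ and $U_{a'}(w)$ gives
\begin{equation}
\tfrac12\left[U_{a'}(w)-U_a(0)\right]_+^2=\int_0^\infty\rmd S\int_{-\infty}^\infty\rmd x\;
\theta\big(Y_a(x)\big)\,\theta\big(w-Y_{a'}(x+S)\big),
\end{equation}
where $[z]_+=\max(z,0)$. Under the average we may replace $Y_a(x)$ by $Y_a(0)+x$, and $Y_{a'}(x+S)$ by
$Y_{a'}(S)+x$. The integral over $x$ then equals $[w-Y_{a'}(S)+Y_a(0)]_+$. The $w$-derivative of the average is
therefore
\begin{equation}\label{J}
J_{aa'}(w)=\int_0^\infty\rmd S\;\Prob\left[Y_{a'}(S)-Y_a(0)<w\right].
\end{equation}
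The negative part of $U_{a'}(w)-U_a(0)$ gives the same expression with $w\to-w$. On the other hand,
$\frac12\E[U_{a'}(w)-U_a(0)]^2=\frac12w^2+\tilde\Delta(0)-\tilde\Delta_{aa'}(w)$. Hence
\begin{equation}\label{master}
-\tilde\Delta_{aa'}'(w)=J_{aa'}(w)-J_{aa'}(-w)-w .
\end{equation}
For a single copy $J_{11}(-w)=0$ when $w>0$. At $w=0^+$, Eq.~(\ref{master}) is the known relation between the cusp
and the second moment of the avalanche size \cite{LW09}.

\section{Particle in a short-range random-force landscape at $T>0$: exact results}\label{s:T}

\subsection{Scales and limiting process}

We assume that $\E\,\rme^{kF}$ is finite for all real $k$. This covers Gaussian forces and all bounded ones. Fix
$T>0$ and $0<\mu<1$, and set
\begin{equation}\label{fb}
f=\frac T\mu\ln\E\,\rme^{-\mu F/T},\qquad\xi_j=-\frac{f+F_j}{T},\qquad b=\E\left[\xi\,\rme^{\mu\xi}\right].
\end{equation}
Then $\E\,\rme^{\mu\xi}=1$, so that $f$ is the constant force at which $u\sim t^\mu$ \cite{KKS,DP}. By strict
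convexity $\E\,\xi<0<b$. For centered Gaussian forces of unit variance, $f=bT=\mu/(2T)$. We write
$V(u)=-T^{-1}\int_0^u(f+F)$ for the tilted potential in units of $T$. Its slopes are the $\xi_j$.

We send $m\to0$ at fixed $\mu$, along the curve
\begin{equation}\label{scales}
\rho\ln\rho=\frac{bT}{m^2},\qquad v=\rho^{1-1/\mu}.
\end{equation}
Thus $\zeta=2$, up to a logarithm. Two derived quantities will be used:
\begin{equation}\label{ell}
\omega=\frac v\rho=\rho^{-1/\mu},\qquad\ell=\frac1b\ln\frac1\omega,\qquad\text{so that}\quad
y=\omega t,\quad m^2\rho=\frac{T}{\mu\ell}.
\end{equation}
The motivation is the following. A trap that holds the particle for a time $1/\omega$ has height $\ln(1/\omega)$.
It typically climbs with slope $b$, so its length is $\ell$. Raising $X$ by one then multiplies its escape rate by
$\rme^{1/\mu}$.

To state the result, take Poisson points $(t_i,\tau_i)$ in $(0,\infty)^2$ with density
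$\mu\tau^{-1-\mu}/[\Gamma(1-\mu)\Gamma(1+\mu)]$, and independent exponential variables $e_{ia}$ of mean one. Set
\begin{equation}\label{sigma}
\sigma_a(t)=\sum_{t_i\le t}\tau_ie_{ia},\qquad
\E\,\rme^{-\sum_a\lambda_a\sigma_a(t)}=\exp\left[-t\,\frac{\E\,(\sum_a\lambda_ae_a)^\mu}{\Gamma(1+\mu)}\right].
\end{equation}
Each $\sigma_a$ is an increasing stable process, with $\E\,\rme^{-\lambda\sigma_a(t)}=\rme^{-t\lambda^\mu}$. Let
$L_a$ be its inverse function. We will show that in the limit (\ref{def}), up to a non-random shift,
\begin{equation}\label{main}
U_a(y)=\ln L_a(\rme^{y/\mu}),\qquad Y_a(x)=\mu\ln\sigma_a(\rme^x).
\end{equation}
The convergence holds for the joint distribution at any finite set of times and copies, and for all its moments. The
limit depends on the temperature and on the force distribution only through $\mu$. The passage from a self-similar
process to a stationary one by an exponential change of time is Lamperti's transformation \cite{Lamperti62}.

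\subsection{Passage times and a gas of hard rods}

Fix $K>0$. We put a reflecting wall at $u=-\rho$, and follow the particle until it reaches $K\rho$. Appendix
\ref{app:tails} shows that the probability to touch the wall before $y=K$ tends to zero. Define the clock
\begin{equation}\label{clock}
\Theta(y)=\int_0^y\rmd y'\,\rme^{y'/\mu}=\mu(\rme^{y/\mu}-1).
\end{equation}
A clock of this form is familiar from the escape over a single barrier under a force ramp \cite{ER}. For $y>K$ we
freeze the position of the spring and the rate of the clock. This does not affect the motion up to $y=K$.

Let $H_y(u)$ be the total potential at time $y$, and $\mathcal L_y=T\partial_u^2-H_y'\partial_u$ the generator of
(\ref{eom}). For $\lambda\ge0$, let $\phi_y(u)$ solve
\begin{equation}\label{eigen}
\mathcal L_y\phi_y=\lambda\omega\,\rme^{y/\mu}\phi_y,\qquad\phi_y(-\rho)=1,\quad\phi_y'(-\rho)=0 .
\end{equation}
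Integrating twice gives
\begin{equation}
\phi_y(u)=1+\frac{\lambda\omega\,\rme^{y/\mu}}{T}\int_{-\rho<u'<u''<u}\rmd u'\rmd u''\,
\rme^{[H_y(u'')-H_y(u')]/T}\,\phi_y(u').
\end{equation}
Iteration yields the classical series for one-dimensional diffusions \cite{IM}. Its $n$-th term is an integral over
$n$ disjoint intervals $I=(u',u'')$, which we call rods. Thus $\phi_y(u)$ is the grand partition function of hard
rods in $[-\rho,u]$. Denote the length of a rod by $|I|$ and its center by $\rho x_I$, and give it the weight
\begin{equation}
\nu(\rmd I)=\frac\omega T\,\rme^{V(u'')-V(u')}\,\rmd u'\rmd u''.
\end{equation}
By (\ref{ell}), $[H_y(u'')-H_y(u')]/T=V(u'')-V(u')-|I|(y-x_I)/(\mu\ell)$. The fugacity of a rod is therefore
\begin{equation}\label{fug}
z_y(\rmd I)=z_*(\rmd I)\,\exp\left[\Big(1-\frac{|I|}{\ell}\Big)\frac{y-x_I}{\mu}\right],\qquad
z_*(\rmd I)=\lambda\,\rme^{x_I/\mu}\,\nu(\rmd I).
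\end{equation}
The key point is that for a rod of length $\ell$ it does not depend on time.

We need three properties of the landscape, which are proven in appendix \ref{app:traps}. Cut the line into blocks of
$D=\lfloor\sqrt\rho\rfloor$ cells. Call a rod regular if it lies within one block and its ends are in different
cells. Let $Z_k$ be the total weight of the regular rods in block $k$. The $Z_k$ are independent and identically
distributed. For rods in $[-\rho,K\rho]$, as $m\to0$:
\begin{itemize}
\item[(i)] The total weight $\int\nu$ is bounded in probability. For every constant $K_1$,
$\int\nu(\rmd I)\,\big|1-|I|/\ell\big|\,\rme^{K_1|I|/\ell}\to0$ in probability.
\item[(ii)] The weight of the irregular rods tends to zero in probability. So does the total weight, under
$\nu\otimes\nu$, of the pairs of disjoint regular rods that share a block.
\item[(iii)] $(\rho/D)\,\E[1-\rme^{-\lambda Z_k}]\to C_\mu\lambda^\mu$, with $0<C_\mu<\infty$.
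\end{itemize}

The derivative of a hard-rod partition function with respect to the fugacity of one rod is a sum over the
configurations compatible with that rod. It is thus at most the partition function itself, and
\begin{equation}\label{lip}
\big|\ln\phi[z]-\ln\phi[z']\big|\le\int|z-z'| .
\end{equation}
Let $\phi_*$ be the partition function with fugacity $z_*$. Eqs.~(\ref{fug}), (\ref{lip}) and property (i), with
$K_1=(K+1)/\mu$, give
\begin{equation}\label{small}
|\partial_y\ln\phi_y(u)|\le\mathcal E,\qquad|\ln\phi_y(u)-\ln\phi_*(u)|\le\mathcal E,
\end{equation}
for all $0\le y\le K$ and $u\le K\rho$. Here $\mathcal E$ depends only on the landscape, and tends to zero in
probability.

The function $\phi_y$ has a continuous first and a bounded second derivative in $u$. By It\^o's formula and
(\ref{eigen}),
\begin{equation}
\phi_y(u)\,\exp\left[-\lambda\Theta(y)-\int_0^y\rmd y'\,(\partial_{y'}\ln\phi_{y'})\big(\rho U(y')\big)\right]
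\end{equation}
is a bounded martingale until the particle reaches $K\rho$. The integrand vanishes for $y'>K$. We apply optional
stopping at the first-passage times of two levels $0\le x<x'\le K$, and use (\ref{small}):
\begin{equation}\label{laplace}
\left\langle\rme^{-\lambda[\Theta(Y(x'))-\Theta(Y(x))]}\,\Big|\,\text{motion up to }Y(x)\right\rangle
=\frac{\phi_*(\rho x)}{\phi_*(\rho x')}\,\rme^{\delta},\qquad|\delta|\le(K+2)\mathcal E .
\end{equation}
Measured with the clock $\Theta$, successive passage times thus become independent in a given landscape.

\subsection{Continuum limit}

We now evaluate $\phi_*(\rho x)$. By (\ref{lip}) and (i)--(iii), the following changes alter its logarithm by
$o(1)$: removing the irregular rods, removing the two incomplete blocks at the ends, and replacing $x_I$ by the
rescaled position $x_k$ of its block. The partition function then factorizes over blocks. Put
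$z_k=\lambda\rme^{x_k/\mu}Z_k$. The factor of block $k$ lies between $1+z_k$ and $1+z_k+P_k\rme^{z_k}$, where $P_k$
is its two-rod term. By (ii), $\sum_kP_k\to0$. Hence, in probability,
\begin{equation}\label{product}
\ln\phi_*(\rho x)=\sum_{-1<x_k<x}\ln\left(1+\lambda\,\rme^{x_k/\mu}Z_k\right)+o(1).
\end{equation}

Take non-negative step functions $\lambda_a(x)$ on $[0,K]$, one for each copy, and apply (\ref{laplace}) to each
step. The copies are independent in a given landscape, and the blocks are independent. By bounded convergence,
\begin{align}
\E\exp\Big[-\sum_a\int_0^K\lambda_a(x)\,\rmd\Theta\big(Y_a(x)\big)\Big]
&=\prod_{0<x_k<K}\E\prod_a\frac1{1+\lambda_a(x_k)\,\rme^{x_k/\mu}Z_k}+o(1)\nonumber\\
&\to\exp\Big[-C_\mu\int_0^K\rmd x\,\rme^x\,\E\Big(\sum_a\lambda_a(x)e_a\Big)^{\!\mu}\Big].\label{joint}
\end{align}
In the last step we wrote $1/(1+z)=\E\,\rme^{-ze_a}$ and used (iii). The convergence in (iii) is locally uniform in
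$\lambda$, by monotonicity. It may be averaged over the $e_a$, since
$1-\rme^{-\lambda Z}\le(1+\lambda)(1-\rme^{-Z})$.

Comparison with (\ref{sigma}) shows that $\Theta(Y_a(x))$ converges to $\sigma_a\big(C'(\rme^x-1)\big)$, with
$C'=\Gamma(1+\mu)C_\mu$. These variables have continuous distributions, and $K$ is arbitrary. The running maximum of
$U_a$ therefore converges to the inverse function. Appendix \ref{app:tails} shows that $U_a$ differs from its
running maximum by $o(1)$, and that its moments stay bounded. For $m\to0$ we thus have, in distribution and for all
moments,
\begin{equation}\label{transient}
U_a(y)=\ln\left[1+L_a\big(\Theta(y)\big)/C'\right].
\end{equation}
This formula includes the transient.

Finally, replace $y$ by $y_0+y$. The processes $L_a(k\,\cdot)$ and $k^\mu L_a(\cdot)$ have the same joint law. Hence
$U_a(y_0+y)-y_0$ has the law of
\begin{equation}
\ln\left[\rme^{-y_0}+(\mu^\mu/C')\,L_a\big(\rme^{y/\mu}-\rme^{-y_0/\mu}\big)\right].
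\end{equation}
For $y_0\to\infty$ this tends to (\ref{main}), shifted by $\ln(\mu^\mu/C')$. The moments converge too, because $L_a$
is monotonic and $\ln L_a$ has moments of all orders, see (\ref{force}). This completes the derivation of
(\ref{main}).

\subsection{Distribution of the pinning force}

From now on we drop the shift. By (\ref{main}), $X$ has the law of $-\ln L(1)$, which is that of $\mu\ln\sigma(1)$.
The negative moments of $\sigma(1)$ follow from its Laplace transform, and give
\begin{equation}\label{force}
\E\,\rme^{-pX}=\frac{\Gamma(1+p)}{\Gamma(1+\mu p)},\qquad p>-1 .
\end{equation}
The $n$-th cumulant is thus that of the Gumbel distribution, multiplied by $1-\mu^n$. For $n=2$ this is the value of
$\tilde\Delta(0)$ announced in (\ref{result}).

\subsection{Calculation of $\Delta(w)$ for one copy}

We use Lamperti's law \cite{Lamperti58,James}. If $\Sigma_+$ and $\Sigma_-$ are independent, with
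$\E\,\rme^{-\lambda\Sigma_\pm}=\rme^{-c_\pm\lambda^\mu}$, then
\begin{equation}\label{lamperti}
\Prob(\Sigma_+>\Sigma_-)=\int_0^{c_+/c_-}\rmd r\,p_\mu(r),\qquad
p_\mu(r)=\frac{\sin\pi\mu}{\pi\mu}\,\frac1{1+2r\cos\pi\mu+r^2}.
\end{equation}
The law $p_\mu(r)\,\rmd r$ is invariant under $r\to1/r$, so $\ln r$ has mean zero.

Let $w>0$ and $z=\rme^{w/\mu}$. By (\ref{main}), the event in (\ref{J}) is
$(z-1)\sigma(1)>\sigma(\rme^S)-\sigma(1)$. The two sides are independent, with $c_+=(z-1)^\mu$ and $c_-=\rme^S-1$.
Integrating over $S$ at fixed $r$, we find
\begin{equation}\label{J11}
J_{11}(w)=\int_0^\infty\rmd r\,p_\mu(r)\,\ln\left[1+\frac{(z-1)^\mu}{r}\right].
\end{equation}
We insert this into (\ref{master}) and add the vanishing mean of $\ln r$:
\begin{equation}\label{delta1}
-\tilde\Delta'(w)=\int_0^\infty\rmd r\,p_\mu(r)\,\ln\left[r\,\rme^{-w}+(1-\rme^{-w/\mu})^\mu\right].
\end{equation}
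This is Eq.~(\ref{result}). The tail of $p_\mu$ gives
$\int\rmd r\,p_\mu(r)\ln(1+qr)\simeq\frac{\sin\pi\mu}{\pi\mu}\,q\ln(1/q)$ for $q\to0$. Therefore
\begin{align}
\tilde\Delta(0)-\tilde\Delta(w)&\simeq\frac{\sin\pi\mu}{\pi(1+\mu)\mu^\mu}\,|w|^{1+\mu}\ln\frac1{|w|}
&&(w\to0),\label{sing}\\
-\tilde\Delta'(w)&\simeq\frac{\sin\pi\mu}{\pi\mu}\,w\,\rme^{-w}&&(w\to\infty).
\end{align}
Temperature removes the linear cusp, but leaves a singularity whose exponent varies continuously along the line.

For $\mu\to0$, $p_\mu(r)\to(1+r)^{-2}$, and (\ref{delta1}) becomes
$\int_0^\infty\rmd r\,(1+r)^{-2}\ln(1+r\rme^{-w})=w/(\rme^w-1)$. We recover (\ref{gumbel}), with corrections of order
$\mu^2$ at fixed $w$. Here $\mu\to0$ means slower driving at \emph{fixed} temperature. Slow creep is thus described by
the zero-temperature depinning fixed point, an exact counterpart of the scenario of Ref.~\cite{CGL}. This also holds
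for the box distribution, which at $T=0$ is in the Weibull class with $\zeta=1$. In the regime (\ref{scales}), no
temperature $T>0$ preserves the Weibull fixed points.

As a check, the integral of (\ref{delta1}) over $w>0$ should reproduce the variance found from (\ref{force}). For
$\mu=\frac12$ put $\rme^{-w}=\sin\vartheta$. The right-hand side of (\ref{delta1}) then has $\vartheta$-derivative
$\frac2\pi\ln\cot\vartheta$. Integration by parts gives
$\frac1\pi\int_0^{\pi/2}\rmd\vartheta\,\ln^2\tan\vartheta=\pi^2/8$, as required.

\subsection{Calculation of $\Delta(w)$ for two copies: the thermal boundary layer}

Now $w$ has either sign, and the event in (\ref{J}) is $z\sigma_1(1)-\sigma_2(\rme^S)>0$. The left-hand side is
$\sum_i\tau_i\beta_i$, with independent marks $\beta_i=ze_{i1}-e_{i2}$ for $t_i\le1$, and $\beta_i=-e_{i2}$ for
$1<t_i\le\rme^S$. Points with positive and with negative marks form independent Poisson processes. The sum is thus
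of the form $\Sigma_+-\Sigma_-$, with $c_\pm=\int\rmd t\,\E[\pm\beta]_+^\mu/\Gamma(1+\mu)$.

The variable $ze_1-e_2$ is positive with probability $z/(1+z)$, and is then exponential with mean $z$. Otherwise its
modulus is exponential with mean one. Hence
\begin{equation}
c_+=\frac{z^{1+\mu}}{1+z},\qquad c_-=\rme^S-\frac z{1+z}.
\end{equation}
Using (\ref{lamperti}) and integrating over $S$, we obtain
\begin{equation}\label{delta2}
-\tilde\Delta_\dis'(w)=J_{12}(w)-J_{12}(-w)-w,\qquad
J_{12}(w)=\int_0^{\rme^{w+w/\mu}}\rmd r\,p_\mu(r)\,\ln\frac{1+\rme^w/r}{1+\rme^{-w/\mu}}.
\end{equation}
The integration constant is fixed by $\tilde\Delta_\dis(\infty)=0$. Indeed, the Poisson points in a bounded range of
$t$ have a vanishing effect on $X_2(w)$ as $w\to\infty$.

Rescaling $r$ by its upper limit shows that $J_{12}$ is analytic on the real axis. Unlike $\tilde\Delta$, the
correlator $\tilde\Delta_\dis$ is therefore analytic at the origin. Its curvature follows from
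$J_{12}'(0)=\frac1{4\mu}+\int_0^1\rmd r\,p_\mu(r)/(1+r)$, by partial fractions:
\begin{equation}
-\tilde\Delta_\dis''(0)=\frac{1-\mu}{2\mu}-\frac1{\pi\mu}\cot\frac{\pi\mu}2\,\ln\cos\frac{\pi\mu}2 .
\end{equation}
It diverges for $\mu\to0$, as the cusp builds up. To resolve this region, let $\mu\to0$ at fixed $z$. With
$q=r/(1+r)$ and $q_0=z/(1+z)$ one finds $J_{12}\to\int_0^{q_0}\rmd q\,\ln(q_0/q)=q_0$. Thus
\begin{equation}\label{tbl}
-\tilde\Delta_\dis'(w)\simeq\tanh\frac w{2\mu},\qquad
\tilde\Delta_\dis(0)-\tilde\Delta_\dis(w)\simeq2\mu\ln\cosh\frac w{2\mu}\qquad(w\sim\mu\ll1).
\end{equation}
This is the thermal boundary layer of the depinning fixed point. Outside of it, (\ref{delta2}) reduces to
(\ref{gumbel}).

\section{Avalanches and waiting times}\label{s:wait}

The function $L$ is continuous. For $\mu>0$ the trajectory (\ref{main}) thus has no jumps on the scale $\rho$: each
avalanche is broken up by short stops in shallow traps. The waiting times are the jumps of $Y(x)$. At $x=0$, such a
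jump exceeds $W$ if the jump of $\sigma$ exceeds $(\rme^{W/\mu}-1)\sigma(1)$. Jumps of $\sigma$ larger than $\tau$
occur at the rate $\tau^{-\mu}/\Gamma(1-\mu)$, independently of the past, and
$\E\,\sigma(1)^{-\mu}=1/\Gamma(1+\mu)$. The mean number of stops longer than $W$, per unit length, is therefore
\begin{equation}
n(>W)=\frac{\sin\pi\mu}{\pi\mu}\left(\rme^{W/\mu}-1\right)^{-\mu}.
\end{equation}
Its integral over $W$ equals one, as it must since the particle keeps up with the spring. For $W\ll\mu$ it is the
power law $W^{-\mu}$ of the constant-force problem. For $\mu\to0$ it becomes the exponential law $\rme^{-W}$ of
Ref.~\cite{LW09}.

\section{Motion at finite velocity and $T=0$}\label{s:v}

\subsection{Reduction to the quasi-static problem}

At $T=0$ the particle waits at the left edge of a cell until the total force in that cell is positive. Let
\begin{equation}
A(h)=\rme^{-h}\quad\text{(Gumbel)},\qquad A(h)=(-h)^\alpha\theta(-h)\quad\text{(Weibull)},\qquad\Lambda=-A'.
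\end{equation}
Fix $0<\epsilon<1$, and choose $f$ and $\rho$ such that, for $m\to0$,
\begin{equation}\label{evs}
\rho\,\Prob(-F>f+m^2\rho h)\to(1-\epsilon)\Lambda(h).
\end{equation}
For $\epsilon=0$ this defines the quasi-static scales $f_c^0$ and $\rho_m$ of Ref.~\cite{LW09}. In general
\begin{equation}\label{shift}
\rho=\rho_m,\quad f=f_c^0-m^2\rho_m\ln(1-\epsilon)\quad\text{(Gumbel)},\qquad
\rho=(1-\epsilon)^{1/\alpha}\rho_m,\quad f=f_c^0\quad\text{(Weibull)}.
\end{equation}
We define the sliding velocity $c$, and the driving velocity, by
\begin{equation}\label{c}
\frac1c=\E\left[\frac{\theta(f+F-m^2\rho)}{f+F}\right],\qquad v=\epsilon c .
\end{equation}
Besides (\ref{evs}), we assume only that $c/(m^2\rho^2)\to0$. This holds for the Gumbel-class tails considered in
Ref.~\cite{LW09}, where $m^2\rho^2\sim m^{-2}$ up to logarithms and $c$ grows at most as a power of $\ln(1/m)$. In the
Weibull class $m^2\rho^2\sim m^{4/\alpha-2}$. The condition holds for $\alpha>2$, where $c$ is bounded. It also holds
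for $\alpha=2$, which includes the box distribution, since there $c\sim1/\ln(1/m)$.

Consider $0\le y,U\le K$, so that $|X|\le K$, and take $K'>K+1$. Call cell $j$ a trap if its threshold
$h_j=-(f+F_j)/(m^2\rho)$ exceeds $-K'$. By (\ref{evs}), the rescaled positions and thresholds $(x_i,h_i)$ of the traps
converge to a Poisson process. Its density of points with threshold above $h$ is $(1-\epsilon)\Lambda(h)$, and
finitely many of them lie in the window.

In the other cells the velocity is $(f+F_j)[1+O(K/K')]$. Consider the sum of $v/[\rho(f+F_j)]$ over these cells, in a
stretch of length $S\rho$. By (\ref{evs}) and (\ref{c}) its mean is $\epsilon S+o(1)$. Each term is smaller than
$v/(m^2\rho^2)$, so its variance tends to zero. Between traps, the rescaled travel time is thus
$\epsilon S[1+O(K/K')]$. By monotonicity this holds uniformly over all stretches in the window.

At a trap the particle waits until $X\ge h_i$. Inside the cell $\ddot u=m^2(v-\dot u)$, so that
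$\dot u\ge v(1-\rme^{-m^2t})$, with $t$ counted from the entrance. The crossing time is therefore at most of order
$(m^2v)^{-1/2}+v^{-1}$. Multiplied by $v/\rho$, this tends to zero.

Letting $m\to0$ and then $K'\to\infty$, we find that the level $x$ is reached at the time
\begin{equation}\label{Yinit}
\epsilon x+\max\Big\{0,\ \max_{0<x_i<x}\left[(1-\epsilon)x_i+h_i\right]\Big\}.
\end{equation}
The stationary process is obtained by taking the maximum over all $x_i<x$ and omitting the $0$. The two processes
coincide after a finite random time. The points $\big((1-\epsilon)x_i,h_i\big)$ have the quasi-static density
$\Lambda(h)$. Hence
\begin{equation}\label{shear}
Y(x)=\epsilon x+Y_0\big((1-\epsilon)x\big),
\end{equation}
where $Y_0$ is the quasi-static passage time. The trajectory at finite velocity is a sheared quasi-static trajectory.

The moments converge as well. Indeed $U(y)\ge0$, and $U(y)$ cannot pass the first trap beyond $y+1$ with $h_i>-1$. The
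distance to that trap has an exponential tail, uniformly in $m$ and $y$. For the limit $y\to\infty$, note that by
(\ref{Yinit}) the lag $X$ is at most the positive part of its stationary value.

\subsection{Calculation of $\Delta(w)$}

By (\ref{shear}), $X$ has the law of $Y(0)=Y_0(0)$, with cumulative distribution $\rme^{-A(h)}$. Thus
$\tilde\Delta(0)$ equals $\pi^2/6$, respectively $\Gamma(1+\frac2\alpha)-\Gamma(1+\frac1\alpha)^2$, at every
$\epsilon$. The waiting times keep their quasi-static law, and the avalanche sizes are divided by $1-\epsilon$.

Given $Y_0(0)=h$, one has $Y_0(S)\le h+W$ if no trap at a position $x\in(0,S)$ has a threshold above $h+W-x$. Hence
\begin{equation}
\Phi(S,W):=\Prob\left[Y_0(S)-Y_0(0)\le W\right]=\int\rmd h\,\Lambda(h)\,\rme^{-A(h)+A(h+W)-A(h+W-S)} .
\end{equation}
Eqs.~(\ref{master}) and (\ref{shear}) now give the correlator for every $v<c$:
\begin{equation}\label{deltav}
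-\tilde\Delta'(w)=\int_0^{w/\epsilon}\rmd S\;\Phi\big((1-\epsilon)S,\,w-\epsilon S\big)-w .
\end{equation}
In the Gumbel class $\Phi(S,W)=[1+\rme^{-W}(\rme^S-1)]^{-1}$, so that
\begin{equation}\label{deltavG}
-\tilde\Delta'(w)=\int_0^{w/\epsilon}\frac{\rmd S}{1+\rme^{-w}(\rme^S-\rme^{\epsilon S})}-w .
\end{equation}
For $\epsilon\to0$ this is (\ref{gumbel}). In the Weibull class the same limit gives the cusp
$-\tilde\Delta'(0^+)=\Gamma(1+\frac1\alpha)/\alpha$ of Ref.~\cite{LW09}.

For small arguments $\Phi=1-S/\bar s+o(S)$, with $1/\bar s=\int\rmd h\,\Lambda^2\rme^{-A}$. The length $\bar s$ is the
mean quasi-static avalanche size. It equals $1$ in the Gumbel class and $1/[\alpha\Gamma(2-\frac1\alpha)]$ in the
Weibull class. Inserting this into (\ref{deltav}) yields
\begin{equation}\label{subcusp}
\tilde\Delta(0)-\tilde\Delta(w)=\frac{1-\epsilon}{2\epsilon}\,w^2-\frac{1-\epsilon}{6\epsilon^2\bar s}\,|w|^3+o(|w|^3).
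\end{equation}
The subcusp is therefore present for short-range disorder as well.

For $w\sim\epsilon\ll1$, Eq.~(\ref{deltavG}) gives $-\tilde\Delta'(w)\simeq1-\rme^{-w/\epsilon}$. This is the shape
obtained in Ref.~\cite{BW21} from an exponential response function. A convolution of the quasi-static correlator
would, however, also lower $\Delta(0)$ at first order in $v$. In the Gumbel class and for $m\to0$, the exact
$\Delta(0)$ does not depend on $v$. By (\ref{shift}), the mean force increases by $-m^2\rho_m\ln(1-v/c)$. It is
singular at $v=c$, where Ref.~\cite{BW21} anticipated a transition.

\section{Conclusion}

We have extended the exact solution of the driven particle to non-zero temperature and velocity. At $T>0$ the Gumbel
depinning fixed point is the end of a line of creep fixed points. This line is the same for all force densities with
finite exponential moments. Along it we obtained the full process (\ref{main}), the one-copy and two-copy correlators
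(\ref{delta1}) and (\ref{delta2}), and the boundary layer (\ref{tbl}). At $T=0$ a finite velocity shears the
quasi-static trajectory, which gives (\ref{deltav}).

These statements concern the limit (\ref{def}). At $T>0$ the large parameter is $\ell\sim\ln(1/m)$, so we expect the
approach to the limit to be slow. We have not treated the crossover to equilibrium, which takes place at the much
smaller velocities $T\ln(1/v)\sim m^{-2/3}$ \cite{BW22}. The Fr\'echet class, and the Weibull class with $\alpha<2$ at
$T=0$, $v>0$, also remain to be solved.

\appendix

\section{Statistics of the rods}\label{app:traps}

Here we prove properties (i)--(iii). For lattice walks, the analog of (iii) is part of the constant-force theory
\cite{KKS,ESZ,ESTZ,PS,DG}. We give a direct proof for the present model, which also controls the lengths of the rods.
The letters $C$ and $c_1$ denote positive constants independent of $m$.

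\subsection{Change of measure}

Rods contained in a single cell have a total mean weight $O(\rho\omega)=O(v)\to0$, and we discard them. The rods with
ends in the cells $i<j$ have $n=j-i-1$ inner cells. Their total weight is
\begin{equation}
\nu_{ij}=\frac{B_iB_j}{T}\,Q,\qquad Q=Q_{ij}=\omega\,\rme^{V(j)-V(i+1)},\qquad B_i=\int_0^1\rmd u\,\rme^{u\xi_i}.
\end{equation}
The three factors are independent, and $B_i$ has moments of all orders.

Let $\tilde\E$ be the average in which the law of each inner cell is multiplied by $\rme^{\mu\xi}$. Under it
$\ln Q=\tilde V(n)-b\ell$, where $\tilde V$ is a random walk with drift $b>0$. Since $\rho\,\omega^\mu=1$, any
non-negative function $G$ of the landscape satisfies
\begin{equation}\label{tilt}
\rho\,\E[QG]=\tilde\E[Q^{1-\mu}G].
\end{equation}

Put $g(Q)=\min(Q^{1-\mu},Q^{-\mu})$, which decays exponentially in $|\ln Q|$. Define
\begin{equation}
N=\sum_{n\ge0}g\big(\rme^{\tilde V(n)-b\ell}\big),\qquad g_n=\tilde\E\,g\big(\rme^{\tilde V(n)-b\ell}\big).
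\end{equation}
The mean number of visits of $\tilde V$ to a unit interval is bounded, uniformly in the interval and the starting
point. This bounds $\tilde\E N$, and by the Markov property also $\tilde\E N^2$:
\begin{equation}\label{N}
\tilde\E N=\sum_ng_n\le C,\qquad\tilde\E N^2\le C .
\end{equation}
Next, let $|n-\ell|>\delta\ell$. At least one of $|\tilde V(n)-bn|$ and $|\tilde V(n)-b\ell|$ is then no smaller than
$b|n-\ell|/2$. Chernoff's bound in the first case, and the decay of $g$ in the second, give
\begin{equation}\label{chernoff}
g_n\le C\rme^{-c_1\max(n,\ell)}\qquad\text{for }|n-\ell|>\delta\ell,
\end{equation}
with $c_1$ depending on $\delta$.

\subsection{Proof of (i) and (ii)}

Under the original law, $Q_{ij}^\mu$ is a martingale in $j$, starting from $1/\rho$. Hence
$\Prob(\max_jQ_{ij}>R)\le R^{-\mu}/\rho$. With probability at least $1-CR^{-\mu}$, all $Q_{ij}$ in the window are thus
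at most $R$. It suffices to prove (i) and (ii) with this truncation, for each fixed $R\ge1$. By (\ref{tilt}),
\begin{equation}\label{trunc}
\E\left[\nu_{ij}\,\theta(R-Q_{ij})\right]\le CR\,g_n/\rho .
\end{equation}
There are $O(\rho)$ values of $i$, so by (\ref{N}) the truncated total weight has a bounded mean. In the integral of
(i), the terms with $|n-\ell|\le\delta\ell$, $\delta<1$, have a mean of at most $CR(\delta+2/\ell)$. The others vanish
for $\ell\to\infty$, by (\ref{chernoff}). Since $\delta$ is arbitrary, (i) follows.

A given block boundary is crossed by $n+1$ pairs $(i,j)$ with $n$ inner cells. There are $O(\rho/D)$ boundaries, and
$\sum_n(n+1)g_n=O(\ell)$. The crossing rods thus have a truncated mean weight $O(R\ell/D)\to0$.

Two disjoint rods share at most an end cell. The mean of the product of their weights therefore factorizes, up to a
constant. By (\ref{trunc}) the disjoint pairs contribute at most $C(RD/\rho)^2$ per block, and $O(R^2D/\rho)\to0$ in
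total. This proves (ii). The bound (\ref{trunc}) also shows that the weight $Z$ of a single block tends to zero in
probability.

\subsection{Proof of (iii)}

Let $\gamma(Z)=(1-\rme^{-\lambda Z})/Z$. We write $1-\rme^{-\lambda Z}=\sum_{i<j}\nu_{ij}\gamma(Z)$ and change the
measure term by term, a device in the spirit of Ref.~\cite{SY}:
\begin{equation}\label{sum}
\frac\rho D\,\E\left[1-\rme^{-\lambda Z}\right]
=\frac1D\sum_{i<j}\tilde\E\left[\frac{B_iB_j}{T}\,Q^{1-\mu}\gamma(Z)\right].
\end{equation}
Since $\gamma(Z)\le\min(\lambda,1/\nu_{ij})$, the bracket is bounded by
\begin{equation}\label{dom}
(1+\lambda B_iB_j/T)\,g(Q).
\end{equation}
By (\ref{N}) and (\ref{chernoff}), we may restrict the sum to $|n-\ell|\le\ell/2$, and to $i$ at a distance larger than
$2\ell$ from the ends of the block.

Fix an integer $r\ge1$, and define
\begin{equation}
M_r=\int_{|u-i-1|<r}\rmd u\,\rme^{V(i+1)-V(u)},\qquad M_r'=\int_{|u-j|<r}\rmd u\,\rme^{V(u)-V(j)} .
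\end{equation}
Let $M$ and $M'$ be the same integrals, taken over $u<j$ and over $u>i+1$ respectively. Let $Z_{\rm out}$ be the weight
of the regular rods of the block that lie entirely to the left of $i+1$, or entirely to the right of $j$. For
$\ell>4r$,
\begin{equation}\label{sandwich}
QM_rM_r'/T\le Z\le QMM'/T+Z_{\rm out}.
\end{equation}

Given $\delta>0$, we claim that one may assume $Z_{\rm out}\le\delta$, $M-M_r\le\delta B_i$ and $M'-M_r'\le\delta B_j$.
More precisely, the complementary events contribute nothing to (\ref{sum}) when $m\to0$ and then $r\to\infty$. There
are two kinds of terms.

The weight $Z_{\rm out}$, and the parts of $M-M_r$ and $M'-M_r'$ outside $[i+1,j]$, involve only unmodified cells. They
are independent of $Q$. The first tends to zero in probability as $m\to0$, since it is bounded by the weight of a block
under the original law. The other two do so as $r\to\infty$, since $\E\,\xi<0$. The claim for these terms follows from
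(\ref{dom}) and (\ref{N}).

The inner part of $M-M_r$ is at most $\int_r^\infty\rmd u\,\rme^{-\tilde V(u)}$, with $\tilde V$ linearly interpolated.
This bound does not depend on $n$, and tends to zero almost surely as $r\to\infty$. Let $\Omega_r$ be the event that it
exceeds $\delta B_i/2$. By (\ref{dom}) and the Cauchy-Schwarz inequality, this event contributes at most
$C[\tilde\E N^2\,\Prob(\Omega_r)]^{1/2}$. This tends to zero uniformly in $m$. For $M'-M_r'$ one reverses the order of
the inner cells, which changes neither their law nor $Q$. The claim is proven.

Now $M_r\ge B_i$ and $M_r'\ge B_j$. The function $\gamma$ decreases, and satisfies
$\gamma(kZ+\delta)\ge\rme^{-\lambda\delta}\gamma(Z)/k$ for $k\ge1$. By (\ref{sandwich}), we may thus replace $Z$ by
$QM_rM_r'/T$ in (\ref{sum}), with a relative error $O(\delta)$.

Condition on the $4r$ cells that enter $M_r$ and $M_r'$. The remaining inner cells form a non-lattice random walk with
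drift $b$. The renewal theorem \cite{Feller} states that $\sum_n\tilde\E\,\psi(\ln Q)\to b^{-1}\int\psi$ as
$\ell\to\infty$, for continuous and exponentially decaying $\psi$. We also use
$\int_0^\infty\rmd q\,q^{-\mu}\gamma(q)=\Gamma(1-\mu)\lambda^\mu/\mu$. The average over the $4r$ cells is dominated by
(\ref{dom}), and its two halves are independent with the same law. This gives (iii), with
\begin{equation}
C_\mu=\frac{\Gamma(1-\mu)}{\mu\,b\,T^\mu}\,\lim_{r\to\infty}\left(\tilde\E\left[B_iM_r^{\mu-1}\right]\right)^2 .
\end{equation}
The limit is finite because $M_r\ge B_i$. It is positive because $M_r$ increases to an almost surely finite variable.

\section{Backward motion and moment bounds}\label{app:tails}

In this appendix there is no wall, and $0\le y\le K$.

\subsection{Forward tail}

For $u\ge0$ the spring force is at most $f+m^2\rho K$. Let $\phi^+(u)$ be the partition function of rods in $[0,u]$
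with fugacity $\rme^{-K|I|/(\mu\ell)}\nu(\rmd I)$, and set $\phi^+=1$ for $u<0$. For $u>0$ it is an eigenfunction, with
eigenvalue $\omega$, of the generator at that constant force. Since it is non-decreasing,
$\mathcal L_y\phi^+\le\omega\phi^+$. Thus $\rme^{-y}\phi^+(u)$ is a positive supermartingale, and for integer $n$
\begin{equation}
\Prob\Big(\max_{y\le K}U\ge n\Big)\le\rme^K\,\E\frac1{\phi^+(n\rho)}\le\rme^K\left(\E\frac1{1+Z^+}\right)^n .
\end{equation}
Here $Z^+$ is the total fugacity in a stretch of $\lfloor\rho\rfloor$ cells. The second inequality keeps at most one
rod in each of $n$ disjoint stretches. By (i)--(iii), $Z^+$ converges in law to a positive stable variable. The tail of
$\max U$ is therefore exponential, uniformly for small $m$.

\subsection{Backward excursions}

By strict convexity $\E\,\rme^{\mu\xi/2}<1$. Choose $\hat f<f$ so close to $f$ that the corresponding slopes still
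satisfy $\E\,\rme^{\mu\hat\xi/2}<1$. Let $\hat V$ be the potential at the force $\hat f$. Fix $K'$ and an integer
$0\le n\le K'\rho$. For small $m$, the spring force exceeds $\hat f$ at all $u<n$ and all $t\ge0$.

Set $\chi=1$ for $u\ge n$. For $u<n$, let $\chi$ be the eigenfunction, with eigenvalue $\omega$, of the generator at
the constant force $\hat f$, with $\chi(n)=1$ and $\chi'(n)=0$. It is non-increasing, so
$\mathcal L_y\chi\le\omega\chi$. After its first visit to $n$, the particle thus falls back to $n-k$ before $y=K$ with a
probability of at most $\rme^K/\chi(n-k)$. We have $\chi\ge1$, and for $k\ge2$ the first term of the series for $\chi$
gives
\begin{equation}
\chi(n-k)\ge\frac\omega T\int_{n-k}^{n-k+1}\rmd u'\int_{n-1}^n\rmd u''\,\rme^{\hat V(u')-\hat V(u'')} .
\end{equation}
Consequently
\begin{equation}
\E\,\chi(n-k)^{-1}\le\E\,\chi(n-k)^{-\mu/2}\le C\sqrt\rho\;\rme^{-c_1k}.
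\end{equation}
Take $k=\lceil\ln^2\rho\rceil$ and sum over $n$. With probability tending to one, the particle never falls more than
$k+1$ behind its running maximum, as long as the latter is below $K'\rho$. The forward tail allows us to send
$K'\to\infty$. The case $n=0$ shows that the wall at $-\rho$ is not reached, and that all moments of the negative part
of $U$ tend to zero.

\end{document}
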